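\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{The formal degree conjecture for simple supercuspidal representations via the integrality of conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

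\begin{document}
\maketitle

\begin{abstract}
 Mieda proved that simple supercuspidal representations of symplectic and quasi-split even special orthogonal
 groups satisfy the formal degree conjecture in odd residue characteristic. We give a simpler proof.
 Its core is the formula $\Sw(\wedge^2\tau)=\lfloor (\dim\tau-1)/2\rfloor$ for an irreducible local Galois
 representation $\tau$ with $\Sw\tau=1$. We derive it, in every dimension and residue characteristic,
 from the integrality of Swan conductors and elementary finite group theory.
\end{abstract}

\section{Introduction}
The formal degree conjecture of Hiraga, Ichino and Ikeda \cite{HII} concerns a discrete series representation $\pi$
of a reductive group over a $p$-adic field $F$. It expresses the formal degree of $\pi$ through the adjoint
$\gamma$-factor of its $L$-parameter; we recall the statement in Section \ref{sec:FDC}.
For the simple supercuspidal representations of \cite{GR} and \cite{RY}, the formal degree can be read off from
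the construction. Their $L$-parameters for quasi-split classical groups were found by Oi \cite{Oi}, so the problem
is to evaluate the $\gamma$-factor. Oi did this under a condition relating $p$ to the rank,
and Mieda removed the condition:

\begin{thm}[{\cite[Theorem 1.2]{Mieda}}]\label{thm:main}
 Let $p$ be odd and $n\ge 1$. Suppose that $G$ is
 \begin{itemize}
  \item the group $\Sp_{2n}$,
  \item a ramified quasi-split $\SO_{2n}$, or
  \item a split or unramified quasi-split $\SO_{2n+2}$.
 \end{itemize}
 Then every simple supercuspidal representation of $G(F)$ satisfies the formal degree conjecture.
\end{thm}

Our purpose is to give a simpler proof. Like Mieda, we start from Oi's description of the parameters.
The difficulty then lies in the following result, in which $p$ is arbitrary.

\begin{thm}[{\cite[Theorem 2.1]{Mieda}}]\label{thm:wedge}
 If $\tau$ is an irreducible smooth representation of the Weil group $W_F$, of dimension $N$ and Swan conductor $1$, then
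 \[
  \Sw(\wedge^2\tau)=\Bigl\lfloor\frac{N-1}{2}\Bigr\rfloor.
 \]
\end{thm}

Mieda transfers $\tau$ to characteristic $p$, compares it with a Kloosterman sheaf by the theorems of Katz--Gabber and
Katz, and computes the $L$-function of the exterior square of that sheaf. For odd $p$, Gao \cite{Gao} has recently
recovered the conductor for Kloosterman sheaves from an explicit model of their local monodromy.
The shortest earlier route to Theorem \ref{thm:main} that we know is through Henniart and Oi \cite{HO},
who simplified work of Anandavardhanan and Mondal \cite{AM}. For odd $p$ and self-dual $\tau$, they combine
the identity $\Sw(\Sym^2\tau)-\Sw(\wedge^2\tau)=\Sw\tau$ with
\begin{equation}\label{eq:adjoint}
 \Sw(\tau\otimes\tau^\vee)=N-1.
\end{equation}
The hard step there is \eqref{eq:adjoint}. It is taken from the conductor formula of Bushnell, Henniart and Kutzko
\cite{BHK}, and so depends on the theory of types and on the local Langlands correspondence for $\GL_N$
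with its $\varepsilon$-factors of pairs. Finally, Beuzart-Plessis \cite{BP} has proved the conjecture for all discrete
series of these groups, by means of a spectral decomposition of twisted orbital integrals.

We prove \eqref{eq:adjoint} and Theorem \ref{thm:wedge} directly, inside the finite group $\tau(I_F)$.
Beyond the first properties of ramification groups, the only arithmetic fact used is that a Swan conductor is an integer.
Integrality reduces \eqref{eq:adjoint} to the case where wild inertia acts on $\tau\otimes\tau^\vee$ by commuting operators.
In that case \eqref{eq:adjoint} comes down to the fact that the centralizer of an $N\times N$ matrix has dimension
at least $N$. The Cauchy--Schwarz inequality then places $\Sw(\wedge^2\tau)$ in an interval containing only one integer.
Neither the group $\tau(I_F)$ nor its ramification filtration has to be determined.

Two ideas come from earlier work. The reduction to a primitive representation of $p$-power dimension occurs in
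Bushnell and Henniart's study of epipelagic parameters \cite{BH14}, and the structure of primitive representations
is due to Rigby \cite{Rigby} and Koch \cite{Koch}. Lemmas \ref{lem:Clifford} and \ref{lem:scalar} give short proofs
of the small part of this theory that we need. The idea of bounding an adjoint Swan conductor from below by the fixed space
of a tame element is Reeder's \cite{Reeder}. The bound holds for all representations by the tame multiplicity theorem of
Bushnell and Henniart \cite{BH20}, whose proof uses Koch's theory and the Glauberman correspondence.
We need only its easy abelian case, which we prove as Lemma \ref{lem:abelian}.
What we add is the observation that integrality and this abelian case suffice, together with the passage from
\eqref{eq:adjoint} to $\wedge^2\tau$, which requires neither self-duality nor $p\neq 2$.

Section \ref{sec:wedge} contains the proof of Theorem \ref{thm:wedge}. In Section \ref{sec:FDC} we deduce
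Theorem \ref{thm:main} by comparing a volume with an Artin conductor, in the manner of \cite{GR} and \cite[\S 9]{Oi}.
One computation covers all the groups, so the theorem of Gan and Ichino \cite{GI}, which \cite{Mieda} uses for
orthogonal groups, is not needed in this deduction.

\medbreak
\noindent{\bfseries Notation}\quad
We write $\mathcal{O}_F$ for the ring of integers of $F$, $\varpi$ for a uniformizer, and $q$ for the order of the residue
field. The inertia and wild inertia subgroups of $W_F$ are $I_F$ and $P_F$.
All representations are complex, and those of finite groups and of $W_F$ are finite-dimensional.

\section{Swan conductors of the adjoint and the exterior square}\label{sec:wedge}
In this section $p$ is any prime. Let $D$ be the Galois group of a finite totally ramified Galois extension of
$p$-adic fields, and $D=D_0\supset D_1\supset\cdots$ its ramification groups in the lower numbering. Put $P=D_1$.
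The Swan conductor of a representation $W$ of $D$ is
\[
 \Sw W=\Sw_DW=\sum_{i\ge 1}\frac{|D_i|}{|D|}\bigl(\dim W-\dim W^{D_i}\bigr).
\]
We use the following facts from \cite[Chapter IV, \S\S 1--2 and Chapter VI, \S 2]{Serre}.
\begin{itemize}
 \item The $D_i$ are normal in $D$ and trivial for large $i$, and each $D_i/D_{i+1}$ is abelian.
       The group $P$ is a $p$-group, and $D/P$ is cyclic of order prime to $p$.
 \item Subgroups and quotients of $D$ are Galois groups of the same kind. A subgroup $H$ has $H_i=H\cap D_i$.
       Inflation from a quotient preserves Swan conductors.
 \item (Artin) $\Sw W$ is an integer. In particular, $\Sw W\ge 1$ if $P$ acts non-trivially on $W$.
\end{itemize}
Fix an element $\sigma\in D$ whose image generates $D/P$.

\begin{lem}\label{lem:abelian}
 If $[P,P]$ acts trivially on $W$, then $\Sw W\ge\dim W^\sigma-\dim W^D$.
\end{lem}

\begin{proof}
 Both sides are additive, so let $W$ be irreducible. If $P$ acts trivially, then $W^\sigma=W^D$ and we are done.
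 Otherwise $\Sw W\ge 1$. Take a common eigenvector $w$ of $P$. Each $\sigma^jw$ is again one, so the span of these
 vectors is stable under $D$, and equals $W$. Thus $\sigma$ has a cyclic vector, and $\dim W^\sigma\le 1$.
\end{proof}

From now on, $V$ is a faithful irreducible representation of $D$ with $\dim V=N$ and $\Sw V=1$.
Let $A=D_c$ be the last non-trivial ramification group, so that $D_{c+1}=1$. Then $c\ge 1$ and $A$ is abelian.
A non-trivial normal subgroup of $D$ fixes no non-zero vector of $V$, so the condition $\Sw V=1$ reads
\begin{equation}\label{eq:mass}
 \sum_{i=1}^c\frac{|D_i|}{|D|}=\frac1N.
\end{equation}
Hence every representation $W$ of $D$ satisfies
\begin{equation}\label{eq:delta}
 \Sw W=\frac{\dim W}{N}-\delta(W),\qquad\text{where}\quad \delta(W)=\sum_{i=1}^c\frac{|D_i|}{|D|}\dim W^{D_i}.
\end{equation}
The function $\delta$ is additive and non-negative, and $\delta(W)=0$ if and only if $W^A=0$.

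\begin{lem}\label{lem:Clifford}
 Let $B\subset P$ be a non-trivial abelian normal subgroup of $D$. Let $U$ be an isotypic component of $V\vert_B$,
 and $H$ its stabilizer in $D$. Then $H\supset P$, and $U$ is an irreducible representation of $H$ with
 $\dim U=N/[D:H]$ and $\Sw_HU=1$.
\end{lem}

\begin{proof}
 By Clifford's theorem $V=\Ind_H^DU$, which gives the irreducibility and the dimension of $U$.
 The subgroup $B$ of $H_1$ acts non-trivially on $U$, because $V^B=0$. By integrality and \eqref{eq:mass},
 \[
  1\le\Sw_HU\le\dim U\sum_{i=1}^c\frac{|H\cap D_i|}{|H|}=N\sum_{i=1}^c\frac{|H\cap D_i|}{|D|}\le 1.
 \]
 So equality holds throughout. In the last step this forces $H\cap D_1=D_1$.
\end{proof}

\begin{lem}\label{lem:scalar}
 If $A$ acts on $V$ by scalars, then so does $[P,P]$.
\end{lem}

\begin{proof}
 Since $A$ is central, the group $C=A\langle\sigma\rangle$ is abelian. Its index is a power of $p$, because $CP=D$.
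 Choose a character $\chi$ of $C$ which is non-trivial on $A$, and put $W=\Ind_C^D\chi$.
 Then $W^A=0$, so \eqref{eq:delta} shows that $[D:C]/N=\Sw W$ is an integer. Therefore $N$ is a power of $p$.

 In Lemma \ref{lem:Clifford}, the index $[D:H]$ divides $N$ and is prime to $p$, so it is now $1$.
 Thus every abelian normal subgroup of $D$ contained in $P$ acts on $V$ by scalars.

 Let $P^{(1)}=P$ and $P^{(j+1)}=[P,P^{(j)}]$. These groups are normal in $D$, and trivial for large $j$.
 Suppose that $P^{(2)}$ does not act by scalars, and let $j\ge 2$ be the largest index for which $P^{(j)}$ does not. Then
 \[
  [P^{(j)},P^{(j)}]\subset P^{(2j)}\subset P^{(j+2)}=[P,P^{(j+1)}]=1.
 \]
 So $P^{(j)}$ is abelian, which contradicts the previous paragraph.
\end{proof}

\begin{prop}\label{prop:adjoint}
 We have $\Sw(\End V)=N-1$, or equivalently $\delta(\End V)=1$.
\end{prop}

\begin{proof}
 We use induction on $N$, for all pairs $(D,V)$ at once.

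 Suppose first that $A$ acts by scalars; this includes the case $N=1$.
 By Lemma \ref{lem:scalar}, $[P,P]$ acts trivially on $\End V$. The matrices which are diagonal in an eigenbasis of
 $\sigma$ commute with $\sigma$. Hence Lemma \ref{lem:abelian} and Schur's lemma give
 \[
  \Sw(\End V)\ge\dim(\End V)^\sigma-1\ge N-1.
 \]
 On the other hand $\Sw(\End V)=N-\delta(\End V)<N$, since $A$ fixes the identity of $V$.
 By integrality, $\Sw(\End V)=N-1$.

 Otherwise, apply Lemma \ref{lem:Clifford} with $B=A$. We obtain $U$ and $H$ with $\dim U<N$.
 The induction hypothesis, applied to the image of $H$ in $\GL(U)$, gives $\Sw_H(\End U)=\dim U-1$.
 For $1\le i\le c$ we have $A\subset D_i\subset H$. The isotypic components $gU$ of $V\vert_A$, for $g\in D/H$,
 are therefore preserved both by the normal subgroup $D_i$ and by every endomorphism commuting with it. It follows that
 \[
  \dim(\End V)^{D_i}=[D:H]\dim(\End U)^{D_i}.
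 \]
 Moreover $H_i=D_i$ for $i\ge 1$, and $\sum_{i=1}^c|H_i|/|H|=1/\dim U$ by \eqref{eq:mass}. Thus
 \[
  \delta(\End V)=\sum_{i=1}^c\frac{|H_i|}{|H|}\dim(\End U)^{H_i}=\dim U-\Sw_H(\End U)=1.\qedhere
 \]
\end{proof}

We now return to the Weil group. On a smooth representation of $W_F$, the group $I_F$ acts through a finite
quotient $D$ of the kind considered above, and the Swan conductor is that of this representation of $D$.

\begin{lem}\label{lem:inertia}
 For $\tau$ as in Theorem \ref{thm:wedge}, the restriction $\tau\vert_{I_F}$ is irreducible.
\end{lem}

\begin{proof}
 The subspace $\tau^{P_F}$ is $W_F$-stable and proper, hence zero. So each irreducible summand of $\tau\vert_{I_F}$
 has Swan conductor at least $1$, and there is only one summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
 By Lemma \ref{lem:inertia}, we may take $D=\tau(I_F)$ and let $V$ be the space of $\tau$.
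 By \eqref{eq:delta}, the integer $\Sw(\wedge^2V)$ equals $(N-1)/2-\delta(\wedge^2V)$.
 As $\delta$ is non-negative, it remains to show that $\delta(\wedge^2V)<1$.

 Fix $i$, and let $m_\rho$ be the multiplicity in $V$ of an irreducible representation $\rho$ of $D_i$.
 The Cauchy--Schwarz inequality gives
 \[
  \dim(V\otimes V)^{D_i}=\sum_\rho m_\rho m_{\rho^\vee}\le\sum_\rho m_\rho^2=\dim(\End V)^{D_i}.
 \]
 By Proposition \ref{prop:adjoint}, we conclude that
 \[
  \delta(\wedge^2V)+\delta(\Sym^2V)\le\delta(\End V)=1.
 \]
 If $\delta(\Sym^2V)>0$, we are done. Otherwise $(\Sym^2V)^A=0$. Choose a basis $(e_j)$ of $V$ consisting of eigenvectors
 of $A$. For $j<k$, the group $A$ acts on $e_j\wedge e_k$ and on $e_je_k\in\Sym^2V$ by the same character.
 Hence $(\wedge^2V)^A=0$ as well, and $\delta(\wedge^2V)=0$.
\end{proof}

\section{Formal degrees of simple supercuspidal representations}\label{sec:FDC}
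Let $p$ be odd, let $G$ be as in Theorem \ref{thm:main}, and put $d=\dim G$.
As in \cite[\S 3]{Mieda}, we take $n\ge 2$. For $n=1$ there is no conductor to compute, since the exterior square
of a two-dimensional orthogonal representation is a character of order at most $2$, and so is tame.
That case has $p\nmid 2n$ and is already contained in \cite[Theorem 9.3]{Oi}.

We first state the conjecture. Fix a non-trivial character $\psi$ of $F$.
Take a generator of the invariant top-degree forms on the Chevalley model over $\Z$ of the split form of $G$,
and transport it to $G_{\overline{F}}$. Its absolute value and the $\psi$-self-dual measure on $F$ define a Haar measure
on $G(F)$; see \cite{HII} with its correction, or \cite[\S 1.1]{BP}.
The formal degree of a discrete series representation $\pi$ is then given by
\[
 \deg(\pi)^{-1}=\int_{G(F)}\lvert(\pi(g)v,v)\rvert^2\,dg
\]
for any unit vector $v$. Arthur's correspondence \cite{Arthur} attaches to $\pi$ a parameter
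$\phi\colon W_F\times\SL_2(\C)\to{}^LG$ and an irreducible representation $\rho_\pi$ of the finite centralizer
$S_\phi$ of $\phi$ in $\widehat{G}$. For even orthogonal groups $\phi$ is defined only up to conjugation by the full
orthogonal group, which does not affect the formula below.

\begin{conj}[{\cite[Conjecture 1.4]{HII}}]\label{conj:HII}
 With this Haar measure,
 \[
  \deg(\pi)=\frac{\dim\rho_\pi}{|S_\phi|}\,\lvert\gamma(0,\Ad\circ\phi,\psi)\rvert,
 \]
 where $\gamma(s,\Ad\circ\phi,\psi)=\varepsilon(s,\Ad\circ\phi,\psi)L(1-s,\Ad\circ\phi)/L(s,\Ad\circ\phi)$.
\end{conj}

Another Haar measure introduces a constant independent of $\pi$, as in the formulation of \cite{Mieda}.
Replacing $\psi(x)$ by $\psi(ax)$ multiplies both sides by $|a|^{-d/2}$. We may thus assume that $\psi$ is trivial on
$\mathcal{O}_F$ but not on $\varpi^{-1}\mathcal{O}_F$.

Let $I^+$ be the pro-unipotent radical of an Iwahori subgroup of $G(F)$. The reductive quotient of the Iwahori subgroup
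is a torus. Its dimension $r$ is the split rank of $G$ over the maximal unramified extension of $F$.
The following table lists $r$ and defines two further integers $t$ and $m$. Note that $r=n-1+t$ in each row.
\[
 \begin{array}{l|ccc}
  G & r & t & m\\ \hline
  \SO_{2n}\ \text{(ramified)} & n-1 & 0 & 2\\
  \Sp_{2n} & n & 1 & 2\\
  \SO_{2n+2}\ \text{(split or unramified)} & n+1 & 2 & 4
 \end{array}
\]
We have $\widehat{G}=\SO_{2n+t}(\C)$, and the standard representation $\Std\colon{}^LG\to\mathrm{O}_{2n+t}(\C)$
satisfies $\Ad=\wedge^2\Std$.

A simple supercuspidal representation is obtained by extending an affine generic character of $\pm I^+$ to its
stabilizer $J$ and inducing compactly. Everything we need about these representations is in the next statement.

\begin{thm}[Oi]\label{thm:Oi}
 Let $\pi$ be a simple supercuspidal representation of $G(F)$, with parameter $\phi$.
 \begin{enumerate}
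  \item[(i)] We have $\pi=\cInd_J^{G(F)}\chi$, where $\chi$ is a character of a compact open subgroup $J\supset I^+$
	with $[J:I^+]=m$.
  \item[(ii)] The parameter $\phi$ is trivial on $\SL_2(\C)$, and
	\[
	 \Std\circ\phi=\tau\oplus\bigoplus_{j=1}^t\omega_j.
	\]
	Here $\tau$ is irreducible and orthogonal, of dimension $2n$ and Swan conductor $1$, and the $\omega_j$ are
	characters with $\omega_j^2=1$. If $t=2$, then $\omega_1\omega_2$ is ramified.
 \end{enumerate}
\end{thm}

Part (i) is the construction in \cite[\S 2]{Oi}: the group $J$ is $\pm I^+$ if $t\le 1$, and contains $\pm I^+$ with
index $2$ if $t=2$. Part (ii) is the main theorem of \cite{Oi}; see Theorem 1.1 and \S\S 7--8 there.
In that paper $\tau$ appears as the parameter of a simple supercuspidal representation of $\GL_{2n}(F)$, and such a
parameter is irreducible of Swan conductor $1$ (see \cite[\S 2]{BH14}). For $t=2$, the product $\omega_1\omega_2$ is an
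unramified twist of the ramified quadratic character $\det\tau$.

We evaluate the two sides of the conjecture in turn.

\begin{lem}\label{lem:gamma}
 For $\phi$ as in Theorem \ref{thm:Oi}, the group $S_\phi$ is abelian of order $m$, and
 $\lvert\gamma(0,\Ad\circ\phi,\psi)\rvert=q^{(d+r)/2}$.
\end{lem}

\begin{proof}
 The $1+t$ summands of $\Std\circ\phi$ are irreducible, orthogonal and pairwise distinct. So its centralizer in
 $\mathrm{O}_{2n+t}(\C)$ is $\{\pm1\}^{1+t}$. The subgroup $S_\phi$ of elements with determinant $1$ has order
 $2,2,4$ for $t=0,1,2$ respectively.

 The representation $\Ad\circ\phi$ is the direct sum of $\wedge^2\tau$, the $t$ representations $\tau\otimes\omega_j$,
 and, if $t=2$, the character $\omega_1\omega_2$. None of these has a non-zero $I_F$-fixed vector.
 Indeed, $\omega_1\omega_2$ is ramified, and $\tau\otimes\omega_j$ is irreducible on $I_F$ by Lemma \ref{lem:inertia}.
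 By the same lemma, every $I_F$-invariant bilinear form on $\tau\cong\tau^\vee$ is a multiple of the given symmetric one,
 so $(\wedge^2\tau)^{I_F}=0$. In particular $L(s,\Ad\circ\phi)=1$.

 Since $p$ is odd, the $\omega_j$ are tame. Theorem \ref{thm:wedge} therefore gives
 \[
  \Sw(\Ad\circ\phi)=\Sw(\wedge^2\tau)+t\Sw\tau=n-1+t=r,
 \]
 and the Artin conductor is $\Ar(\Ad\circ\phi)=d+r$. As $\Ad\circ\phi$ is unitary, our choice of $\psi$ gives
 $\lvert\varepsilon(0,\Ad\circ\phi,\psi)\rvert=q^{\Ar(\Ad\circ\phi)/2}$ (see \cite[\S 3]{Tate}).
\end{proof}

The next volume formula is standard. We include a proof to confirm the normalization for the ramified group.

\begin{lem}\label{lem:volume}
 We have $\vol(I^+)=q^{-(d+r)/2}$.
\end{lem}

\begin{proof}
 Let $X$ be the symplectic or quadratic space defining $G$, and $*$ the adjoint involution of $\End_FX$.
 The Lie algebra of $G$ is $\mathfrak{g}=\{Y\mid Y^*=-Y\}$. We use the lattice description of the Moy--Prasad
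 filtrations for odd $p$ (see \cite{Lemaire}). It provides a $*$-stable hereditary order $\mathfrak{A}\subset\End_FX$,
 with radical $\mathfrak{P}$, such that $I^+=G(F)\cap(1+\mathfrak{P})$. Moreover, for
 $\mathfrak{a}=\mathfrak{g}\cap\mathfrak{A}$ and $\mathfrak{a}^+=\mathfrak{g}\cap\mathfrak{P}$, the quotient
 $\mathfrak{a}/\mathfrak{a}^+$ is the Lie algebra of the reductive quotient, and so has order $q^r$.

 As $p$ is odd, the form $\tr(YZ)$ is unimodular over $\Z_p$ on the Lie algebra of the Chevalley model.
 Hence the measure on $\mathfrak{g}$ given by our top-degree form is self-dual for $\psi(\tr(YZ))$.
 The dual lattice of $\mathfrak{P}$ in $\End_FX$ is $\varpi^{-1}\mathfrak{A}$. Both lattices split along the
 two eigenspaces of $*$, which are orthogonal, so the dual of $\mathfrak{a}^+$ in $\mathfrak{g}$ is
 $\varpi^{-1}\mathfrak{a}$. Thus
 \[
  \vol(\mathfrak{a}^+)^{-2}=[\varpi^{-1}\mathfrak{a}:\mathfrak{a}^+]=q^{d+r}.
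 \]
 The Cayley transform $Y\mapsto(1+Y/2)(1-Y/2)^{-1}$ is a bijection $\mathfrak{a}^+\to I^+$.
 Its differential at $Y$, translated to the identity, is $Z\mapsto(1+Y/2)^{-1}Z(1-Y/2)^{-1}$.
 This maps $\mathfrak{a}^+$ onto itself, so its determinant is a unit. Hence $\vol(I^+)=\vol(\mathfrak{a}^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Write $\pi=\cInd_J^{G(F)}\chi$ as in Theorem \ref{thm:Oi}, and let $v$ be a unit vector supported on $J$.
 Its matrix coefficient equals $\chi$ on $J$ and vanishes elsewhere, so $\deg(\pi)=\vol(J)^{-1}$.
 Since $S_\phi$ is abelian, $\dim\rho_\pi=1$. Lemmas \ref{lem:volume} and \ref{lem:gamma} now give
 \[
  \deg(\pi)=\frac{1}{m\vol(I^+)}=\frac{q^{(d+r)/2}}{m}
  =\frac{\dim\rho_\pi}{|S_\phi|}\,\lvert\gamma(0,\Ad\circ\phi,\psi)\rvert.\qedhere
 \]
\end{proof}

\end{document}
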